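\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\sym}{{\rm sym}}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Montgomery-Vaughan's conjecture for higher symmetric powers]
{Montgomery-Vaughan's first conjecture for higher symmetric power $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montgomery-Vaughan's first conjecture predicts how often $L(1,\sym^mf)$ is extremely large or small. We prove it for the small values of the symmetric square in the level-weight aspect, for the small values of the fourth power in almost all weights, and for the large values of the square in many weights of every short interval. On average over all newforms we prove it for every $m$; for odd $m$ the nebentypus may be kept trivial. This improves results of Lamzouri and Xiao.
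\end{abstract}
\maketitle

\section{Introduction}

Montgomery and Vaughan \cite{MV} conjectured how often $L(1,\chi_d)$ exceeds $\e^\gamma\log\log|d|$. Granville and Soundararajan \cite{GS} proved their first conjecture by means of the Graham-Ringrose estimate for character sums. That estimate has no known counterpart for Hecke eigenvalues, and the literature on symmetric power $L$-functions contains only the upper bound of the analogous conjecture. Here we study the lower bound, mainly for $m\ge2$.

We first fix notation. Let $\HH_k^*(N,\chi)$ be the set of normalised newforms of weight $k\ge2$, level $N$ and nebentypus $\chi$; we omit $\chi$ when it is trivial. With $\log_j$ the $j$-fold iterated logarithm, put
$$Q=kN,\qquad \LL=\LL(Q)=\log Q/\log_2Q .$$
Define $U_\nu(2\cos\theta)=\sin((\nu+1)\theta)/\sin\theta$. For $p\nmid N$ fix a square root $\xi_p$ of $\chi(p)$, with $\xi_p=1$ if $\chi$ is trivial. By Deligne's theorem the Hecke eigenvalues are $\lambda_f(p^\nu)=\xi_p^\nu U_\nu(x_p)$, where $x_p=x_p(f)=2\cos\theta_p\in[-2,2]$. The local factor of $L(1,\sym^mf)$ at such a prime is
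$$L_p(1,\sym^mf)=\prod_{0\le j\le m}\big(1-\xi_p^m\e^{\ii(m-2j)\theta_p}p^{-1}\big)^{-1}.$$
We denote it by $D_p(x_p)$ when $\xi_p=1$. At $p\mid N$ there are at most $m+1$ local parameters, each of modulus at most $1$. If $f$ has no complex multiplication (CM), then $\sym^mf$ is automorphic and cuspidal for every $m$, by Newton and Thorne \cite{NT}. For a CM form we read $|L(1,\sym^mf)|=\infty$ at a pole.

As in \cite{CM,X}, let $A_m^\pm=\max_{[-2,2]}(\pm U_m)$ and define $B_m^\pm$ by
\begin{equation}\label{AB}
\sum_{p\le y}\max_{[-2,2]}(\pm\log D_p)=A_m^\pm\Big(\sum_{p\le y}\frac1p-\varpi_0+\log B_m^\pm\Big)+O\Big(\frac1y\Big),
\end{equation}
where $\sum_{p\le y}1/p=\log_2y+\varpi_0+O(\log^{-2}y)$. Thus $A_m^+=m+1$ and $B_m^+=\e^\gamma$. For odd $m$ we have $A_m^-=m+1$ and $B_m^-=\e^\gamma/\zeta(2)$, while $A_2^-=1$ and $A_4^-=\frac54$.

\subsection{The conjecture in the level-weight aspect}

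Let $F^\pm_{k,N}(t,\sym^m)$ be the proportion of $f\in\HH_k^*(N)$ such that
\begin{equation}\label{event}
|L(1,\sym^mf)|^{\pm1}\ge(B_m^\pm t)^{A_m^\pm}.
\end{equation}
For $\Xi>0$, let $\mathbb N_k(\Xi)$ be the set of square free $N$ with no prime factor below $\Xi\log(kN)\log_2(kN)$. In Xiao's formulation \cite{X}, the conjecture asserts that there are constants $c_1,c_2>0$ such that
\begin{equation}\label{MV}
\e^{-c_2\LL}\le F^\pm_{k,N}(\log_2Q,\sym^m)\le\e^{-c_1\LL}
\end{equation}
whenever $k$ is even, $N\in\mathbb N_k(\Xi)$ and $Q$ is large.

For $m\le4$ the upper bound is due to Lau and Wu \cite{LW} when $N=1$, and to Xiao \cite[Theorem 2]{X} in general. Lower bounds have been derived from complex moments by Liu, Royer and Wu \cite{LRW}, Lamzouri \cite{La}, Xiao \cite[Theorems 2 and 3]{X} and Mine \cite{Mi}. These stop at
\begin{equation}\label{old}
t=\log_2Q-\log_3Q-\log_4Q-O(1);
\end{equation}
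see also \cite{GL}. Our first result reaches the conjectured point $t=\log_2Q$.

\begin{theorem}\label{thm1}
Let $\Xi>0$. There are positive constants $c_1,c_2,\delta$ with the following properties.

{\rm(i)} For $m=2$ and the sign $-$, \eqref{MV} holds for all even $k$ and all $N\in\mathbb N_k(\Xi)$ with $kN$ large.

Suppose next that $K$ is large, $N\in\mathbb N_K(\Xi)$ and $N\le K^{1/100}$.

{\rm(ii)} For $m=4$ and the sign $-$, \eqref{MV} holds for all but at most $K^{1-\delta}$ even $k\in(K,2K]$.

{\rm(iii)} For $m=2$ and the sign $+$, \eqref{MV} holds for $K^{99/100-o(1)}$ even $k\in(K,K+K^{99/100}]$.
\end{theorem}

\begin{remark}\label{rem1}
For all even $k$ and $N\in\mathbb N_k(\Xi)$ with $Q$ large, the proof gives
$F^\pm_{k,N}(\log_2Q+\phi,\sym^m)\ge\e^{-c_2\LL}$,
with $\phi=0.12$, $-0.39$, $-0.68$ in the three cases. For any $m$ and either sign it gives this with some constant $\phi=\phi(m)$. So for this lower bound the terms $\log_3Q$ and $\log_4Q$ in \eqref{old} can always be removed.
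\end{remark}

\subsection{The conjecture on average}

The original conjecture concerns all discriminants up to a given size. In the corresponding families of newforms we can treat every $m$, and pass $\log_2Q$ by an arbitrary constant. Let $\mathcal F_1(X)$ be the set of all newforms with $k\ge2$ and $kN\le X$. Let $\mathcal F_0(X)$ consist of those with trivial nebentypus.

\begin{theorem}\label{thm2}
Fix an odd $m$, a sign, $\Xi>0$ and $\phi\in\mathbb R$. There are positive constants $c_1,c_2,c_3$ with the following properties.

{\rm(i)} For all even $k$ and $N\in\mathbb N_k(\Xi)$ with $Q$ large, there is a prime $d\le\e^{c_3\LL}$ such that
$$\e^{-c_2\LL}\le F^\pm_{k,Nd^2}\big(\log_2(kNd^2)+\phi,\sym^m\big)\le\e^{-c_1\LL}.$$

{\rm(ii)} For large $X$, the proportion of $f\in\mathcal F_0(X)$ satisfying \eqref{event} with $t=\log_2X+\phi$ lies between $\e^{-c_2\LL(X)}$ and $\e^{-c_1\LL(X)}$.
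\end{theorem}

When the nebentypus varies, the extreme local factors are $(1\mp1/p)^{-(m+1)}$ for every $m$. The constants in \eqref{event} then become $m+1$ and $B_1^\pm$.

\begin{theorem}\label{thm3}
Fix any $m\ge1$, a sign and $\phi\in\mathbb R$. There are $c_1,c_2>0$ such that, for large $X$, the proportion of $f\in\mathcal F_1(X)$ with
$$|L(1,\sym^mf)|^{\pm1}\ge\big(B_1^\pm(\log_2X+\phi)\big)^{m+1}$$
lies between $\e^{-c_2\LL(X)}$ and $\e^{-c_1\LL(X)}$.
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm2} uses the zero-free half-plane for Dirichlet $L$-functions from the preprint \cite{OAI}. Theorems \ref{thm1} and \ref{thm3} do not.

(ii) We do not prove \eqref{MV} in full. Only Theorem \ref{thm1}(i) covers every admissible pair $(k,N)$. The forms counted in Theorems \ref{thm2} and \ref{thm3} are twists, so these theorems say nothing about square free levels.
\end{remark}

\subsection{The method}

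Theorem \ref{thm1} rests on Soundararajan's resonance method \cite{So}; see \cite{La2} for a related result on signs of Hecke eigenvalues. Suppose the trace formula saves a power of $Q$ for all $n\le Q^\vartheta$. We then reach any $t=\log_2Q+\phi$ with $\phi<\log(\vartheta/2)-I$, where $I$ is a constant attached to a sequence of local resonators. (A constant of the same shape occurs for degree one in \cite{Z}.) Weil's bound permits $\vartheta<4$. We obtain $\vartheta<6$ for almost all weights, and $\vartheta$ close to $8$ by averaging over the weight as in \cite[Section 8]{ILS}.

For Theorems \ref{thm2} and \ref{thm3} we observe that the conjecture tolerates the loss of a factor $\e^{O(\LL)}$. A character of conductor $\e^{O(\LL)}$ can be prescribed at all primes up to any fixed multiple of $\log Q$. Twisting by it aligns the eigenvalues at primes that the trace formula does not reach.

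\section{Some lemmas}

Let $\E$ denote expectation when the $x_p$ are independent with the Sato-Tate law. The functions $\mathsf U_n=\prod_{p^\nu\|n}U_\nu(x_p)$ are orthonormal. The \emph{length} of a polynomial $P=\sum b(n)\mathsf U_n$ is the largest $n$ with $b(n)\ne0$. Its \emph{norm} is $\|P\|=\sum|b(n)|\tau(n)$, where $\tau$ is the divisor function. By the Hecke relations, both are submultiplicative. Also $\E P=b(1)$, and $|P|\le\|P\|$ when all $x_p\in[-2,2]$. Constants may depend on $m$ and on the other fixed parameters.

\subsection{The range of the Petersson formula}

\begin{lemma}\label{pet}
There are a set $\mathcal B\supset\HH_k^*(N,\chi)$ of eigenforms of the $T_n$ with $(n,N)=1$, and weights $w_f\ge0$, such that
$$\sum_{f\in\mathcal B}w_f\mathsf U_n(f)=1_{n=1}+O(n^{1/2}Q^{-1+\varepsilon})\qquad((n,N)=1).$$
For newforms $w_f\gg Q^{-1}(\log Q)^{-4}$, and for newforms without CM also $w_f\ll Q^{-1}(\log Q)^2$.
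\end{lemma}

\begin{proof}
Apply the Petersson formula to an orthogonal basis containing the newforms. Use $|J_{k-1}(x)|\le x/(k-1)$ and $|S_\chi(1,n;c)|\le\tau(c)(cN)^{1/2}$ \cite[Theorem 9.2]{KL}. For a newform, $w_f=(\log Q)^{o(1)}/(QL(1,{\rm Ad}f))$. Finally $L(1,{\rm Ad}f)\ll(\log Q)^3$, and $L(1,{\rm Ad}f)\gg1/\log Q$ in the absence of CM \cite[Appendix]{HL}.
\end{proof}

For even $k$ and square free $N$ put
$$\omega_f=\frac{2\pi^2}{(k-1)\varphi(N)L(1,\sym^2f)},\qquad
E_{k,N}(n)=\sum_{f\in\HH_k^*(N)}\omega_f\lambda_f(n)-1_{n=1}.$$
There are no CM forms here, so $\omega_f\ll Q^{-1}(\log Q)^2$. Fix a smooth nonzero $h\ge0$ supported in $(0,\frac12)$.

\begin{lemma}\label{range}
Let $N$ be square free and $(n,N)=1$. Let $b_k$ $(k$ even$)$ and $V$ be given by one of

{\rm(i)} $b_k=1_{k=K}$ and $V=K$;

{\rm(ii)} $|b_k|\le K^{-1}1_{K<k\le2K}$ and $V=K^{3/2}$;

{\rm(iii)} $b_k=H^{-1}h((k-1-K)/H)$ and $V=KH$, where $H=K^{99/100}$.

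\noindent Then, with $K$ large in {\rm(ii)} and {\rm(iii)},
$$\sum_kb_kE_{k,N}(n)\ll(nKN)^\varepsilon\Big(\frac{n^{1/4}}{VN}+(KN)^{-1/4}\Big).$$
\end{lemma}

\begin{proof}
By \cite[Proposition 2.8]{ILS},
$$E_{k,N}(n)=\frac{2\pi\ii^k}{\varphi(N)}\sum_{LM=N}\mu(L)M\sum_{\ell\mid L^\infty}\frac1\ell\sum_{M\mid c}\frac{S(\ell^2,n;c)}cJ_{k-1}\Big(\frac{4\pi\ell\sqrt n}c\Big).$$
Put $\Psi(x)=\sum_kb_k\ii^kJ_{k-1}(x)$ and $\Sigma(Y)=\sum_{r\ge1}\tau(r)r^{-1/2}|\Psi(Y/r)|$. By Weil's bound our sum is
$$\ll\frac1{\varphi(N)}\sum_{M\mid N}\tau(M)M^{1/2}\sum_{\ell\mid N^\infty}\frac1\ell\,\Sigma\Big(\frac{4\pi\ell\sqrt n}M\Big).$$
It is therefore enough to prove, for all $Y>0$, that
\begin{equation}\label{Sigma}
\Sigma(Y)\ll(K+Y)^\varepsilon\big(\sqrt Y/V+K^{-1/4}\big).
\end{equation}
We use the standard bounds, valid for integers $\nu\ge1$,
\begin{equation}\label{bessel}
J_\nu(x)\ll x\nu^{-10}\quad(x\le\nu/2),\qquad J_\nu(x)\ll x^{-1/4}(|x-\nu|+\nu^{1/3})^{-1/4}.
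\end{equation}
Write $x=Y/r$. Any terms with $x\le K^2$ and $\Psi(x)\ll xK^{-10}$ contribute $\ll(K+Y)^\varepsilon\sqrt YK^{-8}$. This covers $x\le K/4$. For $x\ge4K$ we have $\Psi(x)\ll x^{-1/2}$, so the terms with $x\ge Z\ge4K$ contribute $\ll(K+Y)^\varepsilon\sqrt Y/Z$. It remains to treat the middle range.

(i) Let $K/4<x<4K$. The function $(|Y/r-\nu|+\nu^{1/3})^{-1/4}$ is unimodal in $r$, so its sum is at most its integral plus its maximum. By \eqref{bessel} these terms give $\ll(K+Y)^\varepsilon(\sqrt Y/K+K^{-1/3})$.

(ii) For positive integers $\mu\equiv\nu\pmod2$ we have $\int_0^\infty J_\mu J_\nu\dd x/x=1_{\mu=\nu}/(2\nu)$. Since $2J_\nu'=J_{\nu-1}-J_{\nu+1}$, it follows that
$$\int_0^\infty\big(|\Psi|^2+|\Psi'|^2\big)\frac{\dd x}x\ll K^{-2}.$$
Let $K/4\le Z\le K^{3/2}$. A unit subinterval of $(Z,2Z]$ contains $O(1+Y/Z^2)$ points $Y/r$. Sobolev's inequality on these intervals gives
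$$\sum_{Z<Y/r\le2Z}|\Psi(Y/r)|^2\ll\Big(1+\frac Y{Z^2}\Big)\frac Z{K^2}\ll K^{-1/2}+YK^{-3}.$$
Cauchy's inequality and summation over dyadic $Z$ now give \eqref{Sigma}.

(iii) Let $\tilde h(w)=\int h(t)\e^{-\ii wt}\dd t$. From the expansion
$\sin(x\cos u)=-2\sum_{2\mid k,\,k\ge2}\ii^kJ_{k-1}(x)\cos((k-1)u)$ we get
$$\Psi(x)=-\frac1{2\pi}\int_{\mathbb R}\e^{-\ii Ku}\,\tilde h(Hu)\sin(x\cos u)\dd u .$$
Let $x\le K^{1-\varepsilon}H$. With negligible error we insert a smooth cutoff to $|u|\le K^{\varepsilon/2}/H$. There the phases $-Ku\pm x\cos u$ have derivative of size $\asymp K$ and higher derivatives $O(x)$. Each integration by parts saves a factor $\ll H/K$, so $\Psi(x)\ll K^{-10}$. This proves \eqref{Sigma}.
\end{proof}

\subsection{The contribution of large primes}

The next two lemmas adapt the argument of \cite{LW} and \cite[Section 6]{X} to twists and arbitrary levels.

\begin{lemma}\label{mom}
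Fix $B\ge2$ and let $Y=(\log Q)^B$. For $p\le Y$, $p\nmid N$, let $V_p$ be a real polynomial of degree at most $2m$, with $\E V_p=0$ and $\|V_p\|\le v_p\ll1$. If $t\ge1/\log Q$ and $1\le j\le\LL/(20mB)$ is an integer, then
$$\Big|\Big\{f\in\HH_k^*(N,\chi):\Big|\sum_pV_p(x_p)\Big|\ge t\Big\}\Big|\ll Q(\log Q)^4\Big(\frac{4j}{t^2}\sum_pv_p^2\Big)^j+Q^{1/2}.$$
\end{lemma}

\begin{proof}
The polynomial $(t^{-1}\sum V_p)^{2j}$ is nonnegative, and its length and norm are at most $Q^{1/5}$. By Hoeffding's inequality its expectation is at most $(4jt^{-2}\sum v_p^2)^j$. Apply Lemma \ref{pet}.
\end{proof}

\begin{lemma}\label{tail}
Let $a,\varepsilon>0$. There is $\kappa=\kappa(m,a,\varepsilon)>0$, tending to infinity with $a$, with the following property. Let $Q$ be large and let $\psi$ be a character of modulus $q\le Q$. For all but at most $Q\e^{-\kappa\LL}$ forms $f\in\HH_k^*(N,\chi)$, the representation $\Pi=\sym^mf\otimes\psi$ satisfies
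\begin{equation}\label{tailb}
\Big|\log|L(1,\Pi)|-\sum_{p\le a\log Q}\log|L_p(1,\Pi)|\Big|\le\frac\varepsilon{\log_2Q}+O_m\bigg(\sum_{\substack{p\mid Nq\\p>a\log Q}}\frac1p\bigg).
\end{equation}
\end{lemma}

\begin{proof}
First discard the CM forms. Each comes from a Hecke character of conductor $\mathfrak f$ of a field of discriminant $-D$, where $D\,{\rm N}\mathfrak f=N$. There are $Q^{o(1)}$ pairs $(D,\mathfrak f)$. The infinity type and the restriction to $\mathbb Q$ are prescribed. So each pair gives $\ll h(-D)\varphi(\mathfrak f)/\varphi(\mathfrak f\cap\mathbb Z)\le Q^{1/2+o(1)}$ characters, $h(-D)$ being the class number.

Next we bound the number of $f$ giving the same $\Pi$. These share the values $c_p=U_m(x_p)$ for $p\nmid N$. Take $B=2$ and $V_p=1-(U_m-c_p)^2/(1+c_p^2)$, so that $V_p(x_p)=1$ for all such $f$. Lemma \ref{mom}, with $t$ the number of primes involved and $j=\lfloor\LL/(40m)\rfloor$, shows that there are $O(Q^{1-1/(50m)})$ of them.

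The $\Pi$ are cuspidal, of degree $n=m+1$ and analytic conductor $Q^{O_m(1)}$. By \cite[Theorem 1.1]{HT}, a set $\mathcal S$ of such representations of conductor at most $C$ has in total $\ll(|\mathcal S|^4(CT)^{6.15n^2})^{1-\sigma+\varepsilon'}$ zeros with $\Re s\ge\sigma$, $|\Im s|\le T$. Choose $\eta=\eta(m)>0$ small. Then, for all but $O(Q^{1-1/(100m)})$ forms, $L(s,\Pi)\ne0$ in $\Re s\ge1-\eta$, $|\Im s|\le Q$. The Borel-Carath\'eodory theorem gives $\log L(s,\Pi)\ll\log Q$ in $\Re s\ge1-\eta/2$, $|\Im s|\le Q/2$. With $B=6/\eta$ and $Y=(\log Q)^B$, Perron's formula yields
$$\log L(1,\Pi)=\sum_{p\le Y}\log L_p(1,\Pi)+O(1/\log Q).$$

It remains to bound $\sum V_p(x_p)$, where $V_p=\Re(\psi(p)\xi_p^m)U_m/p$ for $a\log Q<p\le Y$, $p\nmid Nq$. Here $\sum\|V_p\|^2\ll_m1/(a\log Q\log_2Q)$. Apply Lemma \ref{mom} with $t=\varepsilon/(2\log_2Q)$ and $j=\lfloor\beta\LL\rfloor$. The base of the $j$-th power is at most $C\beta/(a\varepsilon^2)$, where $C=C(m)$. We take
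$$\beta=\min\Big(\frac1{20mB},\frac{a\varepsilon^2}{\e C}\Big),\qquad\kappa=\frac\beta2\log\frac{a\varepsilon^2}{C\beta}.\qedhere$$
\end{proof}

\section{A resonance inequality}

Fix $m$ and a sign, and write $A=A_m^\pm$, $B=B_m^\pm$. For a nonzero real polynomial $R=\sum r_jU_j$ in one variable, put
$$g(R)=\pm\frac{\E(R^2U_m)}{A\,\E R^2},\qquad\nu(R)=\frac{\sum jr_j^2}{\sum r_j^2}.$$
Placing $R$ at a prime $p$ in a resonator gains about $Ag(R)/p$ in $\pm\log L$, and adds on average $\nu(R)\log p$ to the logarithm of the length.

A \emph{chain} is a sequence $(R_i,g_i,\nu_i)_{i\ge0}$, starting with $(1,0,0)$, such that
\begin{itemize}
\item $g_i\le g(R_i)$ and $\nu_i\ge\nu(R_i)$;
\item the $g_i$ increase strictly, and the slopes $s_i=(\nu_i-\nu_{i-1})/(g_i-g_{i-1})$ are positive and increasing;
\item for large $i$ we have $1-g_i\asymp2^{-i}$, $\log s_i\asymp i$ and $\log\deg R_i\ll i$.
\end{itemize}
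Its \emph{cost} is
$$I=\sum_{i\ge1}(g_i-g_{i-1})\log s_i .$$
We shall also use that, for $x^*\in[-2,2]$ and $R=(16-(x-x^*)^2)^d$,
\begin{equation}\label{conc}
\E\big(R^2|x-x^*|\big)\ll d^{-1/3}\,\E R^2 .
\end{equation}
Indeed $R^2\le16^{2d}\exp(-d^{1/3}/8)$ for $|x-x^*|\ge d^{-1/3}$, while $\E R^2\gg16^{2d}d^{-3/4}$.

\begin{proposition}\label{res}
Take a chain of cost $I$, and let $\vartheta>0$ and $\phi<\log(\vartheta/2)-I$. There are constants $a_0,c$ with the following property. For each fixed $a\ge a_0$ and all large $Q$, there is a real polynomial $P$ in the $x_p$, $p\le a\log Q$, of length at most $Q^\vartheta$, with $\|P\|\le\e^{c\LL}$ and $\E P\ge1$, which is positive only where
\begin{equation}\label{good}
\pm\sum_{p\le a\log Q}\log D_p(x_p)\ge A\log\big(B(\log_2Q+\phi)\big).
\end{equation}
\end{proposition}

\begin{proof}
Choose $b<\vartheta/2$ with $\log b-I>\phi$, and put
$$y=b\log Q,\qquad\ell=\log y,\qquad z=\ell^2,\qquad a_0=b/s_1.$$
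Let $i_0$ be the first index with $1-g_{i_0}\le\ell^{-2}$. For $p>z$, let $R^{(p)}$ be $R_i$, where $i\le i_0$ is the largest index with $p\le y/s_i$; if there is none, let $R^{(p)}=1$. For $p\le z$, let $R^{(p)}$ be the polynomial in \eqref{conc}, with $d=\lceil\ell^6\rceil$ and $x^*$ a point where $\pm\log D_p$ is largest. Rescale so that $\E(R^{(p)})^2=1$, and set
$$R=\prod_pR^{(p)}(x_p)=\sum_nr(n)\mathsf U_n .$$
All local degrees are $\ell^{O(1)}$. Since $\|R^{(p)}\|\le(1+\deg R^{(p)})^2$, we have
\begin{equation}\label{norm}
\log\|R\|\ll\ell^{O(1)}+\sum_{i\le i_0}i\,\pi(y/s_i)\ll y/\ell .
\end{equation}

Under the probability measure $r(n)^2$, the quantity $\log n$ is a sum of independent variables, one for each prime. Its variance is at most $y\ell^{O(1)}$, and its mean is at most
$$\ell^{O(1)}+\sum_{1\le i\le i_0}(\nu_i-\nu_{i-1})\sum_{p\le y/s_i}\log p\le(1+o(1))y .$$
Fix $\varepsilon>0$ with $2(1+\varepsilon)b<\vartheta$, and let $R^\flat$ be the part of $R$ with $n\le\e^{(1+\varepsilon)y}$. Chebyshev's inequality gives
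\begin{equation}\label{trunc}
\E(R-R^\flat)^2\ll\ell^{O(1)}/y .
\end{equation}

Let $S$ be the left side of \eqref{good}, with each series $\log D_p=\sum_{j\ge1}U_m(2\cos j\theta_p)/(jp^j)$ cut off at $p^j\le(\log Q)^4$. The error is $O(\log^{-2}Q)$. The length and norm of $S$ are $(\log Q)^{O(1)}$, and $S\ll\ell$. The function $\log D_p$ is Lipschitz with constant $O(1/p)$ and equals $U_m/p+O(p^{-2})$. Hence \eqref{conc} and \eqref{AB} give
\begin{align*}
\frac1A\,\E(R^2S)&\ge\log B-\varpi_0+\sum_{p\le z}\frac1p+\sum_{1\le i\le i_0}(g_i-g_{i-1})\sum_{z<p\le y/s_i}\frac1p+o\Big(\frac1\ell\Big)\\
&\ge\log B-\varpi_0+\sum_{1\le i\le i_0}(g_i-g_{i-1})\Big(\log\ell+\varpi_0-\frac{\log s_i}\ell\Big)+o\Big(\frac1\ell\Big)\\
&=\log(B\ell)-\frac{I+o(1)}\ell .
\end{align*}
Let $T$ be the right side of \eqref{good} plus $1/\log Q$. As $\ell=\log_2Q+\log b$, we get $\E(R^2(S-T))\gg1/\ell$. By \eqref{trunc} the same holds with $R^\flat$ in place of $R$. So $P=\ell^2(R^\flat)^2(S-T)$ has the required properties. By \eqref{norm}, the constant $c$ does not depend on $a$.
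\end{proof}

\section{Three explicit chains}

\begin{lemma}\label{chains}
For $(m,\pm)=(2,-)$, $(4,-)$, $(2,+)$ there are chains of cost less than $0.566$, $1.074$, $1.370$ respectively.
\end{lemma}

\begin{proof}
In each case there will be an index $i_1$ and constants $\rho,C,C'$ such that
\begin{equation}\label{regular}
1-g_i=\rho\,2^{i_1-i},\qquad\nu_i=C(1-g_i)^{-1/2}-C'\qquad(i\ge i_1).
\end{equation}
Then $s_i=(1-2^{-1/2})C(1-g_i)^{-3/2}$ for $i>i_1$, and
\begin{equation}\label{tailcost}
\sum_{i>i_1}(g_i-g_{i-1})\log s_i=\rho\log\big((8-4\sqrt2)\,C\rho^{-3/2}\big).
\end{equation}
Write $\E_R$ for expectation with density $R^2/\E R^2$. The identity $\sum j(j+2)r_j^2=\E({\rm d}R/{\rm d}\theta)^2$ and Cauchy's inequality give
\begin{equation}\label{energy}
(\nu(R)+1)^2\le1+\E_R\big(R^{-1}{\rm d}R/{\rm d}\theta\big)^2 .
\end{equation}
If $R=x^{2u}(4-x^2)^v$, then under $\E_R$ the variable $x^2/4$ has the beta law with parameters $(2u+\frac12,2v+\frac32)$. Moreover $R^{-1}{\rm d}R/{\rm d}\theta=2v\cot\theta-2u\tan\theta$.

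\smallskip
\emph{The case $(2,-)$.} For $R=(4-x^2)^v$ these facts give
$$1-g(R)=\E_Rx^2=\frac1{v+1},\qquad(\nu(R)+1)^2\le1+\frac{4v^2}{4v+1}\le v+1 .$$
Take $v=2^i-1$. We have $R_1=3-U_2$, so we may put $(g_1,\nu_1)=(\frac12,\frac15)$. Then we use \eqref{regular} with $i_1=2$, $\rho=\frac14$ and $C=C'=1$. The slopes are $0.4,\ 3.2,\ 6.62\ldots$, and
$$I=\tfrac12\log\tfrac25+\tfrac14\log\tfrac{16}5+\tfrac14\log(64-32\sqrt2)<0.566 .$$

\emph{The case $(4,-)$.} Here $1-g(R)=\frac15\E_R(2x^2-3)^2$. For $R=x^{6n}(4-x^2)^{5n}$, the beta law and \eqref{energy} give
$$1-g(R)=\frac3{16n+3},\qquad(\nu(R)+1)^2\le1+\frac{168n^2}{12n-1}+\frac{40n^2}{20n+1}\le16n+3 .$$
For $i\ge8$ take $n=2^{i-6}$. Then \eqref{regular} is admissible with $i_1=8$, $\rho=\frac3{64}$, $C=\sqrt3$ and $C'=\frac45$. For $i\le7$ take $R_i=\sum a_jU_{2j}$ from the table. Its entries are computed from
$$1-g(R)=\frac{(2a_1-a_0)^2+\sum_{j\ge1}(2a_{j-1}+a_j+2a_{j+1})^2}{5\sum a_j^2},\qquad\nu(R)=\frac{\sum2ja_j^2}{\sum a_j^2}.$$
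The last column is an upper bound for $(g_i-g_{i-1})\log s_i$, and the last row uses \eqref{tailcost}.
{\small
$$\begin{array}{c|l|c|c|r|r}
i&(a_0,a_1,\dots)&g_i&\nu_i&s_i\approx&\text{cost}\\\hline
1&(40,0,-1)&316/8005&4/1601&0.063&-0.1089\\
2&(10,0,-1)&76/505&4/101&0.334&-0.1216\\
3&(48,3,-10,1,1)&3764/12075&144/805&0.864&-0.0235\\
4&(22,3,-8,1,1)&1396/2795&288/559&1.791&0.1095\\
5&(18,4,-10,1,3,-1)&1548/2255&520/451&3.410&0.2295\\
6&(13,4,-10,1,4,-2,-1,1)&9/11&158/77&6.825&0.2530\\
7&(12,5,-11,1,6,-3,-2,2,0,-1)&1532/1725&208/69&13.76&0.1834\\
8&&61/64&36/5&64.38&0.2708\\
>8&&&&\ge141&0.2809
\end{array}$$}
The total is $1.0731$.

\smallskip
\emph{The case $(2,+)$.} For $R=x^{2n}$ we have $1-g(R)=\frac13\E_R(4-x^2)=1/(n+1)$. Here we need $\nu(R)$ exactly. With $b_j=\binom{2n}{n+j}$ we have $R=\sum_{j\ge0}(b_j-b_{j+1})U_{2j}$, and
$$(2j+1)(b_j-b_{j+1})^2=T_j-T_{j+1},\qquad\text{where }T_j=(1+2j^2/n)b_j^2 .$$
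Also $\E R^2=\binom{4n}{2n}/(2n+1)$. Wallis' inequalities $\pi(n+\frac14)\le16^n\binom{2n}n^{-2}\le\pi(n+\frac12)$ now give
$$\nu(R)+1=(2n+1)\binom{2n}n^2\binom{4n}{2n}^{-1}\le\frac{2(2n+1)}{\sqrt{\pi(2n+1/2)}}\le\frac85\sqrt{n+1}.$$
For $i\ge9$ take $n+1=10\cdot2^{i-9}$, and use \eqref{regular} with $i_1=9$, $\rho=\frac1{10}$, $C=\frac85$ and $C'=1$. For $i\le8$ take $R_i=\sum a_jU_{2j}$ from the next table, where
$$g(R)=\frac{\sum_{j\ge1}a_j^2+2\sum_{j\ge0}a_ja_{j+1}}{3\sum a_j^2}.$$
{\small
$$\begin{array}{c|l|c|c|r|r}
i&(a_0,a_1,\dots)&g_i&\nu_i&s_i\approx&\text{cost}\\\hline
1&(30,1)&61/2703&2/901&0.098&-0.0523\\
2&(10,1)&7/101&2/101&0.376&-0.0456\\
3&(45,10,1)&1021/6378&102/1063&0.839&-0.0159\\
4&(15,6,1)&229/786&38/131&1.479&0.0514\\
5&(40,25,6,1)&1487/3393&700/1131&2.238&0.1184\\
6&(10,10,4,1)&135/217&270/217&3.401&0.2251\\
7&(15,20,11,4,1)&558/763&1388/763&5.264&0.1814\\
8&(14,28,20,7,1)&4/5&347/143&8.845&0.1498\\
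9&&9/10&\frac85\sqrt{10}-1&16.33&0.2794\\
>9&&&&\ge41&0.4776
\end{array}$$}
The total is $1.3693$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In each case $N$ has no prime factor below any fixed multiple of $\log Q$ once $Q$ is large, and $\sum_{p\mid N}1/p\ll(\log_2Q)^{-2}$. So the $O$-term in \eqref{tailb} is $o(1/\log_2Q)$ when $\psi$ is trivial.

\subsection{The upper bound}\label{upper}

Let $\phi\in\mathbb R$, and apply Lemma \ref{tail} with $a=\e^{\phi-3}$ and $\varepsilon=1$. By \eqref{AB}, all but $Q\e^{-\kappa\LL}$ forms satisfy
$$\pm\log|L(1,\sym^mf)|\le A\log\big(B(\log_2Q+\phi-3)\big)+\frac{2+o(1)}{\log_2Q}.$$
Here we only used that the $O$-term in \eqref{tailb} is at most $1/\log_2Q$. Since $A\ge1$, these forms fail \eqref{event} for $t=\log_2Q+\phi$. Finally $|\HH_k^*(N)|=Q(\log Q)^{o(1)}$ for every level \cite{Ma}, and the upper bound follows.

\subsection{The lower bound}

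In (ii) and (iii) we apply Proposition \ref{res} with $KN$ in place of $Q$. As $KN\le kN\le2KN$, this alters both sides of \eqref{good} by $O(1/\log Q)$, which is harmless. The numbers $V$ of Lemma \ref{range} satisfy, in the three cases,
$$VN=Q,\qquad VN\ge(KN)^{151/101},\qquad VN\ge(KN)^{200/101}.$$
Take $\vartheta=3.9$, $5.9$, $7.9$ respectively. Then the bound of Lemma \ref{range} is $O(Q^{-3\delta})$ for $n\le Q^\vartheta$, with an absolute $\delta>0$. Moreover $\log(\vartheta/2)$ exceeds $0.667$, $1.081$, $1.373$ respectively. By Lemma \ref{chains}, Proposition \ref{res} applies with some $\phi>0$.

Let $P=\sum b(n)\mathsf U_n$ be the resulting polynomial, and put
$$G(k)=\sum_{f\in\HH_k^*(N)}\omega_fP(f)=\E P+\sum_nb(n)E_{k,N}(n).$$
Recall that $\E P\ge1$ and $\|P\|=Q^{o(1)}$. In case (i), Lemma \ref{range} gives $G(k)\ge\frac12$. In case (ii), choosing the signs of the $b_k$ separately for each $n$, we get $\sum_k|G(k)-\E P|\ll K^{1-2\delta}$. So $G(k)\ge\frac12$ with at most $K^{1-\delta}$ exceptions. In case (iii) we get $\sum_kb_k(G(k)-\frac12)\gg1$. Since $b_k\ll1/H$ and $G(k)\ll\|P\|$, we have $G(k)\ge\frac12$ for $HK^{-o(1)}$ weights in $(K,K+H]$.

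Suppose that $G(k)\ge\frac12$. As $P\le\e^{c\LL}$ and $\omega_f\ll Q^{-1}(\log Q)^2$, at least $Q\e^{-2c\LL}$ forms satisfy \eqref{good}. The constant $c$ does not depend on $a$, so we may choose $a$ with $\kappa(m,a,\phi/2)>3c$. By Lemma \ref{tail}, at least half of these forms then satisfy \eqref{event} with $t=\log_2Q$. This proves Theorem \ref{thm1}.

For Remark \ref{rem1}, use Lemma \ref{range}(i) with $\vartheta$ close to $4$, and take $\varepsilon$ small in Lemma \ref{tail}. For general $m$, let $x^*$ maximise $\pm U_m$. If $C$ is a large integer, the polynomials in \eqref{conc} with $d=C8^i$ form a chain with $g_i=1-2^{-i}$ and $\nu_i=2C8^i$ for $i\ge1$. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\subsection{Characters with prescribed values}

Part (i) below is Montgomery's argument \cite[Chapter 13]{Mo}, with \cite{OAI} in place of GRH. Part (ii) follows the Fej\'er kernel proof of Kronecker's theorem.

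\begin{lemma}\label{char}
Let $Y$ be large, $N\le\e^Y$, and $|\zeta_p|=1$ for $p\le Y$. Each of the following holds for some prime $d\nmid N$ with $Y<d\le\e^{O(\pi(Y))}$ and some character $\psi$ modulo $d$.

{\rm(i)} If all $\zeta_p=\pm1$, then $\psi$ is quadratic and $\psi(p)=\zeta_p$ for $p\le Y$.

{\rm(ii)} In general, $\sum_{p\le Y}|\psi(p)-\zeta_p|^2/p\ll1/\log Y$.

\noindent The implied constants are absolute.
\end{lemma}

\begin{proof}
(i) By \cite{OAI}, no Dirichlet $L$-function vanishes in $\Re s>\frac78$. Hence $\sum_{n\le D}\Lambda(n)\chi(n)\ll D^{7/8}\log^2(qD)$ for nonprincipal $\chi$ modulo $q$. Take $D=2^{20\pi(Y)}$ and sum over primes $d$. Expanding the product gives
$$\sum_{D<d\le2D}\Big(1+\Big(\frac{-1}d\Big)\Big)\prod_{p\le Y}\Big(1+\zeta_p\Big(\frac pd\Big)\Big)\log d=(1+o(1))D+O\big(2^{\pi(Y)}D^{7/8}Y^2\big).$$
So more than $\sqrt D$ primes $d$ have the required Legendre symbols, and one of them does not divide $N$.

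(ii) Put $J_p=\lceil\sqrt{Y/p}\,\rceil$, and let $\mathcal N$ be the set of divisors of $\prod_{p\le Y}p^{J_p}$. It has $\e^{O(\pi(Y))}$ elements, each at most $\e^{O(Y)}$. Only $\e^{O(\pi(Y))}$ primes divide $N$ or a nonzero difference of two elements. We can therefore choose $d$ so that the elements of $\mathcal N$ are distinct modulo $d$. Let
$$W(\psi)=\prod_{p\le Y}\Big|\sum_{0\le j<J_p}(\psi(p)\bar\zeta_p)^j\Big|^2 .$$
By orthogonality, $\sum_\psi W(\psi)|\psi(p)-\zeta_p|^2=(2/J_p)\sum_\psi W(\psi)$. The claim follows because $\sum_{p\le Y}1/(pJ_p)\ll1/\log Y$.
\end{proof}

\subsection{Twisting}

\begin{proposition}\label{twist}
Fix $m$, a sign and $\phi\in\mathbb R$. Suppose that either

{\rm(a)} $m$ is odd, $k$ is even, $\chi$ is trivial and $N\in\mathbb N_k(\Xi)$; or

{\rm(b)} $k=4$, $N$ is prime and $\chi$ is even.

\noindent For large $Q$ there are a prime $d\nmid N$ with $\log Q<d\le\e^{O(\LL)}$ and a character $\psi$ modulo $d$, quadratic in case {\rm(a)}, such that at least $Q\e^{-O(\LL)}$ forms $f\in\HH_k^*(N,\chi)$ satisfy
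$$|L(1,\sym^m(f\otimes\psi))|^{\pm1}\ge\big(B_1^\pm(\log_2Q+\phi)\big)^{m+1}.$$
\end{proposition}

\begin{proof}
In case (b) there are no oldforms. There are no CM forms either, since at prime level their nebentypus is odd. Thus in both cases Lemma \ref{range}(i) or Lemma \ref{pet} provides weights $\ll Q^{-1}(\log Q)^2$ on $\HH_k^*(N,\chi)$ for which the weighted sum of $\mathsf U_n$ is $1_{n=1}+O(Q^{-1/5})$, whenever $n\le Q$ and $(n,N)=1$.

Let $|\epsilon|=1$ and $x=2\cos\theta$. We have $|1-w/p|^2=(1\mp1/p)^2\pm|w\mp1|^2/p$ for $|w|=1$, and $|\e^{\ii j\theta}-1|^2\le j^2(2-x)$. Therefore
\begin{equation}\label{local}
\pm\log\prod_{j=0}^m\Big|1-\frac{\epsilon\,\e^{\ii(m-2j)\theta}}p\Big|^{-1}\ge\mp(m+1)\log\Big(1\mp\frac1p\Big)-C_1\frac{2-x+|\epsilon\mp1|^2}p .
\end{equation}
Here and below $C_1,C_2,C_3$ depend only on $m$.

Let $y=\frac1{10}\log Q$ and $\ell=\log y$, and let $b>10$ be a large constant. Let $R$ be the multiple of $\prod_{p\le y}(2+x_p)^{\lceil\sqrt{y/p}\,\rceil}$ with $\E R^2=1$. Its length is at most $\e^{(3+o(1))y}$, and $\|R\|\le\e^{O(\LL)}$. Put
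$$S=-C_1\sum_{p\le y}\frac{2-x_p}p+\frac1{m+1}\sum_{y<p\le by}\frac{U_m(x_p)^2}p .$$
With density proportional to $(2+x)^{2j}$, the mean of $2-x$ is $6/(2j+3)$. Also $\E U_m^2=1$. Hence
$$\E(R^2S)\ge T+\frac1\ell,\qquad\text{where }T=\frac1\ell\Big(\frac{\log b}{m+1}-C_2\Big).$$
The polynomial $R^2(S-T)$ has length at most $Q$ and norm $\e^{O(\LL)}$. Summing it with the above weights shows that $S(f)>T$ for at least $Q\e^{-O(\LL)}$ forms. By the pigeonhole principle, at least $Q\e^{-c\LL}$ of these share the same signs $\sigma_p=\pm1$ of $U_m(x_p)$ for $y<p\le by$, where $c=c(m,b)$.

Choose $a>b$ with $\kappa(m,a,1)>2c$, and put $Y=a\log Q$. For one of the two values $\sigma=\pm1$, at least half of our forms satisfy $\sigma\sum_{by<p\le Y}U_m(x_p)/p\ge0$. We keep these. Set $\sigma_p=\sigma$ for $by<p\le Y$, and $\sigma_p=1$ for $p\le y$.

Choose $\zeta_p$ with $(\zeta_p\xi_p)^m=\pm\sigma_p$. In case (a) we take $\zeta_p=\pm\sigma_p$, which is possible because $m$ is odd. Let $\psi$ be given by the corresponding part of Lemma \ref{char}, and put $\epsilon_p=(\psi(p)\xi_p)^m$. Then
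$$\sum_{p\le Y}|\epsilon_p\mp\sigma_p|^2/p\ll_m1/\ell .$$
Let $L_p$ be the local factor at $s=1$ of $\sym^m(f\otimes\psi)=\sym^mf\otimes\psi^m$. For $y<p\le Y$,
$$\pm\log|L_p|=\frac{\sigma_pU_m(x_p)}p+O_m\Big(\frac{|\epsilon_p\mp\sigma_p|^2}p+\frac1{p^2}\Big).$$
For $y<p\le by$ we have $\sigma_pU_m(x_p)=|U_m(x_p)|\ge U_m(x_p)^2/(m+1)$. Together with \eqref{local} for $p\le y$, this gives
$$\pm\sum_{p\le Y}\log|L_p|\ge(m+1)\log(B_1^\pm\ell)+S(f)-O_m(1/\ell).$$
Now remove the exceptions of Lemma \ref{tail} for the character $\psi^m$. More than $\frac14Q\e^{-c\LL}$ forms remain, and they satisfy
$$\pm\log|L(1,\sym^m(f\otimes\psi))|\ge(m+1)\log(B_1^\pm\ell)+\frac1\ell\Big(\frac{\log b}{m+1}-C_3\Big).$$
Since $\ell=\log_2Q-\log10$, it suffices to take $b$ large in terms of $m$ and $\phi$.
\end{proof}

\subsection{The lower bounds}

Apply Proposition \ref{twist} with $\phi+1$ in place of $\phi$. In case (a), the forms $f\otimes\psi$ are distinct elements of $\HH_k^*(Nd^2)$. This set has at most $Q\e^{O(\LL)}$ elements, and $\log_2(kNd^2)=\log_2Q+o(1)$. The lower bound in Theorem \ref{thm2}(i) follows.

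Next let $X'=X\e^{-C\LL(X)}$ with $C$ large. Take $k=4$, and let $N$ run over the primes in $(X',2X']$. Take $\chi$ trivial for Theorem \ref{thm2}(ii), and let $\chi$ run over all even characters for Theorem \ref{thm3}. The twists have level at most $X/4$. They are all distinct, because $N$ is the largest prime factor of the level, $\chi$ is the component of the nebentypus at $N$, and $\psi$ depends only on $(N,\chi)$. We obtain $X^2\e^{-O(\LL(X))}$ and $X^3\e^{-O(\LL(X))}$ forms respectively. Since $|\mathcal F_0(X)|=X^2(\log X)^{O(1)}$ and $|\mathcal F_1(X)|=X^3(\log X)^{O(1)}$, both lower bounds follow.

\subsection{The upper bounds}

At every prime, ramified or not,
$$(1+1/p)^{-(m+1)}\le|L_p(1,\sym^mf)|\le(1-1/p)^{-(m+1)}.$$
So the argument of Section \ref{upper} applies, with $A=m+1$ and $B=B_1^\pm$, to every space for which the $O$-term in \eqref{tailb} is at most $1/\log_2Q$. This includes the level $Nd^2$ of Theorem \ref{thm2}(i).

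In $\mathcal F_0(X)$ and $\mathcal F_1(X)$, discard the forms with $kN\le\sqrt X$. Discard also those whose level has at least $r=\lceil\eta\LL(X)\rceil$ distinct prime factors, where $\eta>0$ is fixed. For each $k$ there are at most
$$\frac Xk\cdot\frac1{r!}\Big(\sum_{p\le X}\frac1p\Big)^r\le\frac{X^{1-\eta/2}}k$$
such levels. The discarded proportion is thus at most a fixed negative power of $X$. For the remaining spaces we have $\LL(Q)\ge\frac12\LL(X)$ and
$$\sum_{p\mid N,\ p>a\log Q}\frac1p\le\frac{2\eta}{a\log_2Q}.$$
If $\eta$ is small enough, each of them contains at most $Q\e^{-\kappa\LL(X)/2}$ of the forms being counted. Summing over $k$, $N$ and, for $\mathcal F_1(X)$, over $\chi$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{CM} J. Cogdell and P. Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004), 1561--1617.

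\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large deviations of sums of random variables}, arXiv:2104.02048.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003), 992--1028.

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. 140 (1994), 161--181.

\bibitem{HT} P. Humphries and J. Thorner, \emph{Zeros of Rankin-Selberg $L$-functions in families}, Compos. Math. 160 (2024); arXiv:2103.05634.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem{KL} A. Knightly and C. Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. 224 (2013).

\bibitem{La} Y. Lamzouri, \emph{Distribution of values of $L$-functions at the edge of the critical strip}, Proc. Lond. Math. Soc. 100 (2010), 835--863.

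\bibitem{La2} Y. Lamzouri, \emph{An omega result for the least negative Hecke eigenvalue}, arXiv:2602.08985.

\bibitem{LW} Y.-K. Lau and J. Wu, \emph{A large sieve inequality of Elliott-Montgomery-Vaughan type for automorphic forms and two applications}, Int. Math. Res. Not. (2008).

\bibitem{LRW} J. Liu, E. Royer and J. Wu, \emph{On a conjecture of Montgomery-Vaughan on extreme values of automorphic $L$-functions at 1}, in Anatomy of integers, Amer. Math. Soc., 2008, 217--245.

\bibitem{Ma} G. Martin, \emph{Dimensions of the spaces of cusp forms and newforms on $\Gamma_0(N)$ and $\Gamma_1(N)$}, J. Number Theory 112 (2005), 298--331.

\bibitem{Mi} M. Mine, \emph{Large deviations for values of $L$-functions attached to cusp forms in the level aspect}, arXiv:2105.05570.

\bibitem{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

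\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Extreme values of Dirichlet $L$-functions at 1}, in Number theory in progress, Vol. 2, de Gruyter, 1999, 1039--1052.

\bibitem{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. IH\'ES 134 (2021), 117--152.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\bibitem{X} X. Xiao, \emph{Distribution of values of symmetric power $L$-functions at the edge of the critical strip}, arXiv:1508.00111.

\bibitem{Z} \emph{Small values of zeta and $L$-functions for $1/2<\sigma\le1$}, arXiv:2612.28127.

\end{thebibliography}

\end{document}
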